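\documentstyle[prb,twocolumn,aps]{revtex}

\begin{document}

\title{\bf Superfluid Densities and Winding Numbers of the XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Prokof'ev-Svistunov relation between the twist response of a ring
and the coefficient of the phase action was obtained by postulating
that action. Starting from recent limit theorems for planar samples,
we prove the relation for the periodic two-dimensional XY model at all
temperatures up to and including the transition point. We also obtain
the response to any smooth gauge field, and the exponential decay of
the twist response in arbitrarily long rings. For $d\geq 3$ we prove,
at every temperature, that the Gaussian action gives the response of
a box with fixed boundary phase and an upper bound on the weights of
winding numbers in a ring.
\end{abstract}

\bigskip

The subject of this report is the microscopic validity of the relation
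between two superfluid densities found by Prokof'ev and
Svistunov.\cite{PS} Take the classical XY model on a periodic
hypercubic lattice with sides $L_\mu$ and volume $V$ (the coupling and
the lattice spacing equal unity, and $b=1/T$). In a gauge field $A$
defined on the bonds $e$,
\begin{eqnarray}
Z[A] &=& \int \prod d\theta \,
\exp \Big\{ b\sum_e \cos (\nabla_e\theta -A_e) \Big\} \nonumber \\
&\propto& \sum_j e^{i(A,j)} \prod_e p(j_e) \; .
\label{Z}
\end{eqnarray}
The sum is over conserved integer currents, $(A,j)=\sum_e A_ej_e$, and
$p$ is the probability distribution with
$\sum_j p(j)e^{tj}=e^{b(\cosh t-1)}$. The total current along the axis
$\mu$ is $J_\mu=L_\mu M_\mu$, where $M_\mu$ is the winding number. Let
$Z_{\bf M}$ be the part of the sum, at $A=0$, with given ${\bf M}$.
The first superfluid density measures the free energy of a small twist
along $x$, and equals\cite{FBJ,PC}
\begin{equation}
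\rho_S^{(F)} = {T L_x^2 \over V}\, \langle M_x^2 \rangle \; .
\label{def-1}
\end{equation}

The second one, $\rho_S$, is meant to be the coefficient of the action
$(\rho_S/2)\int (\nabla\Phi-{\bf A})^2$. To define it without assuming
the action, we use a cube with fixed boundary phase, which has no
supercurrent states. In terms of currents, this cube consists of the
bonds $({\bf r},{\bf r}+\hat\mu)$ with
${\bf r}\in\{0,\dots,m-1\}^d$, and conservation is imposed only at the
sites $\{1,\dots,m-1\}^d$. We set
\begin{equation}
{\rho_S \over T} \equiv K = \lim_{m\to\infty} K_m \; , \qquad
K_m = {\langle J_x^2 \rangle_{\rm cube} \over m^d} \; .
\label{def-2}
\end{equation}
It will be seen below that the limit exists and has the intended
meaning.

In Ref.~\onlinecite{PS} the Gaussian action is assumed to hold in all
topological sectors, and a Gaussian law for ${\bf M}$ is deduced. The
result has been tested numerically\cite{MSS,Has} and supplemented with
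renormalization-group corrections.\cite{Has,PV} We know of no proof of
it for the model (\ref{Z}), nor of the existence of the limit of
$\rho_S^{(F)}$ in the superfluid phase. The closest rigorous results
concern the dual height field in $d=2$. On a torus, a Gaussian limit is
known for the single-valued heights (${\bf M}=0$) of the discrete
Gaussian model.\cite{BPR,OB} For the XY model it is known in planar
domains,\cite{OC} and Ref.~\onlinecite{OS} finds, at $T_c$, the weights
of sectors in a fixed planar domain with holes. Gaussian fluctuations
alone do not determine $Z_{\bf M}$. With the interaction
$\cos 2\nabla_e\theta$, for instance, the currents are equally
Gaussian, but odd winding numbers never occur.

Our main result is as follows. Let $d=2$, $T\leq T_c$, $L_y=L$, and
$L_x=q\lfloor\gamma L\rfloor$, where $\gamma>0$ is fixed and $q$ is a
positive integer. Then for each ${\bf M}$
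\begin{equation}
\ln {Z_{\bf M} \over Z_{\bf 0}} = -{T \over 2\rho_S}
\left( {L_x \over L_y}M_x^2+{L_y \over L_x}M_y^2 \right) + q\,o(1) \; ,
\label{main-1}
\end{equation}
where $o(1)\to 0$ as $L\to\infty$, {\it uniformly in} $q$. Further, let
$q=1$, map the lattice onto the torus $\gamma\times 1$, and let $A_e$ be
the line integrals of a smooth field ${\bf A}$. Then
$Z[A]/Z[0]\to\Theta[{\bf A}]/\Theta[0]$, where
\begin{equation}
\Theta[{\bf A}]=\sum_{I_x,I_y} \exp\left\{ -{\rho_S \over 2T}
\min_\Phi \int (\nabla\Phi-{\bf A})^2 \right\}
\label{main-2}
\end{equation}
and $\Phi$ has circulations $2\pi I_x$, $2\pi I_y$ with integer
$I_\mu$. Our results for arbitrary $d$ are Eqs.~(\ref{upper}) and
(\ref{box}).

We first list the known facts that will be used. Consider a finite
system of integer variables (currents, each with the weight $p$, and
possibly heights) subject to {\it restrictions}. A restriction is either
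a constraint $\ell=z$ or a factor $e^{-(\ell-z)^2/2}$, with $\ell$ a real
linear form. Let $Z^z(\xi)$ be the statistical sum with an extra factor
$e^\xi$, where $\xi$ is another real linear form. Let $Z^0$ be the
{\it centered} sum, in which $\xi$ and all $z$ are zero. Heights whose
overall level is unrestricted are counted modulo a common shift. Then:

(A) The variance of a linear form in the ensemble $Z^z(\xi)$ is not
smaller than in the ensemble $Z^0$.

(B) Adding a restriction does not increase $Z^z(\xi)/Z^0$. In
particular, it does not increase centered variances.

(C) In a centered ensemble, adding a restriction does not decrease the
probability of a set of equalities $\ell=0$.

These are consequences of the inequality of Regev and
Stephens-Davidowitz.\cite{RSD} For the weights $p$ see Lemma 2.2 of
Ref.~\onlinecite{OC}, Sec.~2 of Ref.~\onlinecite{OS}, and the earlier
Ref.~\onlinecite{AHPS}. Current conservation at a site is a restriction,
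and so is a prescribed winding number. Joining two heights by a bond is
also one, since it equates a free current to a height difference.

In $d=2$ the currents are differences of integer heights on the
plaquettes, $j=(\nabla_y h,-\nabla_x h)$. Here we use three further
results of the preprint Ref.~\onlinecite{OC}, whose heights are $2\pi h$
and whose coefficient $a$ is $4\pi^2K$.

(D) Let $T_c$ be the temperature above which spin correlations decay
exponentially. Then $K=0$ for $T>T_c$, and $K\geq 2/\pi$ for
$T\leq T_c$, with equality at $T_c$.

The other two are Theorems 3.1 and 3.2 of that work (they are restated
in Sec.~2 of Ref.~\onlinecite{OS}). Let $K>0$. Let $\Omega$ be a fixed
{\it planar} finite union of axis-parallel rectangles, with Lipschitz
components and no point contacts. It is magnified $L\to\infty$ times,
boundaries being rounded by a bounded number of lattice steps, and the
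heights are free at its boundary. Fix a partition of $\Omega$ into
rectangular cells $Q$, and denote cell averages by the subscript $Q$.

(E) If the factor $\exp\{-\sum_Q h_Q^2/2\}$ is inserted, the joint
Laplace transform of the $h_Q$ converges to that for the Gaussian field
with the weight $e^{-\|u\|^2/2}$, where
\begin{equation}
\|u\|^2 = {1 \over K}\int_\Omega (\nabla u)^2 + \sum_Q u_Q^2 \; .
\label{norm}
\end{equation}
Suppose instead that $h=0$ is imposed on a union of rectangles meeting
every component. Then integrals of $h$ against bounded continuous
functions converge, with their moments, to those of the Gaussian field
that vanishes on this union and has only the first term of
(\ref{norm}).

(F) In the first ensemble of (E), let $H$ and $P$ be unions of cells at
a positive distance from each other. Write $0_H$ for the event that all
heights in $H$ vanish. Then
\begin{equation}
D \equiv \ln {\Pr (0_H \cap 0_P) \over \Pr (0_H)\Pr (0_P)}
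\to -{1\over 2}\ln\det (1-C^*C) \; .
\label{pin}
\end{equation}
Here $C$ is the orthogonal projection from ${\cal V}_P$ to ${\cal V}_H$,
and ${\cal V}_H$ is the orthogonal complement of the functions vanishing
on $H$, all with respect to the norm (\ref{norm}).

We begin with the upper bound, which holds for all $d$ and $T$. Fill the
sample with cubes of side $m$, leaving over a fraction
$O(m/\min L_\mu)$ of the bonds. Drop all constraints except conservation
inside the cubes, so that the cubes and the leftover bonds become
independent. If the sample is itself a cube of side $n$, (B) gives
$K_n\leq K_m+O(m/n)$. Hence the limit (\ref{def-2}) exists. For a ring
of any shape the same comparison gives
\begin{equation}
\limsup \rho_S^{(F)} \leq \rho_S
\label{ineq}
\end{equation}
as all sides grow. Applying (B) with $\xi=(a,j)$ and prescribed
${\bf M}$, we find
\begin{equation}
{Z_{\bf M} \over Z_{\bf 0}} \langle e^{(a,j)} \rangle_{\bf M} \leq
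\prod_{\rm cubes} \langle e^{(a,j)} \rangle_{\rm cube}
\prod_{\rm rest} e^{b(\cosh a_e-1)} .
\label{cut}
\end{equation}
The logarithm of a cube factor is an even analytic function of its
$a_e$. For a constant vector ${\bf a}$ it equals
$K_m m^d{\bf a}^2/2+O({\bf a}^4)$. Thus for any $K'>K$ there is
$a_0>0$ such that, in all samples with large enough sides, the
right-hand side is at most $\exp\{K'V{\bf a}^2/2\}$ for
$|{\bf a}|\leq a_0$. Since $(a,j)={\bf a}\cdot{\bf J}$ is fixed by
${\bf M}$, optimization over ${\bf a}$ yields
\begin{equation}
{Z_{\bf M} \over Z_{\bf 0}} \leq \left\{
\begin{array}{ll}
\exp\{-{\bf J}^2/2K'V\} \, , & |{\bf J}|\leq K'a_0V \, , \\
\exp\{-a_0|{\bf J}|/2\} \, , & |{\bf J}|> K'a_0V \, .
\end{array} \right.
\label{upper}
\end{equation}
This proves the upper half of Eq.~(\ref{main-1}).

We shall also need slowly varying fields. Let a sample of fixed shape be
magnified $L$ times, and let $a_e=L^{-d/2}[a_\mu({\bf r}_e/L)+o(1)]$,
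with ${\bf a}$ bounded and piecewise continuous. Letting $L\to\infty$
and then $m\to\infty$ in Eq.~(\ref{cut}), we get
\begin{equation}
\limsup \, {Z_{\bf M} \over Z_{\bf 0}}
\langle e^{(a,j)} \rangle_{\bf M}
\leq \exp\left\{ {K \over 2}\int {\bf a}^2 \right\} .
\label{slow}
\end{equation}
The same bound holds for $\langle e^{(a,j)}\rangle$ in a sample with
fixed boundary phase. In centered ensembles (B) likewise gives
$\limsup\langle (a,j)^2\rangle\leq K\int{\bf a}^2$.

We turn to the lower bound in $d=2$. The idea is to assemble the torus
from planar pieces after making the heights massive, so that each
joining step is insensitive to what lies far away. The mass term and the
estimates for a single step, Eqs.~(\ref{t}) and (\ref{bayes}), follow
Refs.~\onlinecite{OC,OS}. What we add is an induction, modeled on the
proof of the Lov\'asz local lemma,\cite{EL} which does not depend on the
topology of the sample or on the number of pieces.

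Measure lengths in units of $L$. Cover the torus of heights with 10 rows
of $10q$ equal {\it bricks}, shifting alternate rows by half a brick.
Each brick has six neighbors and twelve bricks two steps away, and a
union of bricks has no point contacts. Call a set of bricks {\it local}
if it lies within three steps of some brick. Local sets are planar
domains to which (E) and (F) apply. Up to translation by the period
$\lfloor\gamma L\rfloor$, their number is bounded independently of $q$.
Divide each brick into $s\times s$ cells, $s$ being a multiple of 10.

In the sector ${\bf M}$ the height is multivalued, with the same periods
as the linear function $w=M_xy/L_y-M_yx/L_x$. For a set $S$ of bricks,
let $Z^w(S)$ be the sum over the heights in $S$, with the bonds inside
$S$ and with the factor
\begin{equation}
\exp\Big\{ -{1\over 2}\sum_{Q\subset S} [(h-w)_Q]^2 \Big\} \; .
\label{mass}
\end{equation}
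Let $Z^0(S)$ be the same sum for ${\bf M}=0$, $w=0$. For disjoint sets
$S$ and $X$ define
\begin{equation}
R(S)={Z^w(S) \over Z^0(S)} \; , \qquad
g(X|S)={R(S\cup X) \over R(S)R(X)} \; .
\label{Rg}
\end{equation}
By (B),
\begin{equation}
g(X|S)\leq 1 \; , \qquad
Z_{\bf M}/Z_{\bf 0}\geq R(\mbox{torus}) \; .
\label{Rtorus}
\end{equation}

On a local set we choose a branch of $w$ that is bounded uniformly in
$q$ and $L$. Then $R(S)$ is $\exp\{-\sum w_Q^2/2\}$ times the centered
average of $\exp\{\sum w_Qh_Q\}$. Laplace transforms that converge
pointwise converge uniformly on bounded sets, so (E) gives
\[
-\ln R(S) = \min_u \Big\{ \int_S {(\nabla u)^2 \over 2K}
+\sum_Q {(u_Q-w_Q)^2 \over 2} \Big\} + o(1) .
\]
The trial function $u=w$ shows that the minimum is at most
${\cal E}(S)=\int_S(\nabla w)^2/2K$. By the Poincar\'e inequality in each
cell, the minimizer obeys $\int(u-w)^2=O(s^{-2})$. Lower semicontinuity
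of the gradient term then shows that the minimum tends to ${\cal E}(S)$
as $s\to\infty$. The convergence is uniform in $q$, because the minimum
is a quadratic form in the bounded vector $\nabla w$. Now fix
$\epsilon\leq 1/100$. Since ${\cal E}$ is additive, taking first $s$ and
then $L$ large we obtain
\begin{equation}
R(X)\geq (1-\epsilon)e^{-{\cal E}(X)} , \quad g(X|S)\geq 1-\epsilon
\label{local}
\end{equation}
for all $q$, whenever $S\cup X$ is local.

Next let $S$ be {\it arbitrary}, and let $X$ together with its neighbors
be local. Joining $X$ to $S$ inserts the product $W_X$ of the weights of
the bonds between them. Measure distances in the maximum norm in which a
brick is a unit square. Bricks that are not neighbors are then at least
$1/2$ apart. Let $U_X$ be the union of the cells of $S\cup X$ lying
within $1/5$ of $X$. In the unjoined system, consider the average of
$W_X$ at given heights outside $U_X$. Let $W_X^*$ be its value in the
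centered ensemble when these heights vanish. Prescribed heights are
restrictions, so (B) gives, in either ensemble,
\begin{equation}
0\leq t_X \equiv
{\langle W_X \,|\, h \mbox{ outside } U_X \rangle \over W_X^*}
\leq 1 \; .
\label{t}
\end{equation}
By construction,
\begin{equation}
{Z^w(S\cup X) \over Z^w(S)Z^w(X)} = W_X^*\langle t_X\rangle_S^w \; ,
\quad
g(X|S)={\langle t_X\rangle_S^w \over \langle t_X\rangle_S^0} \; .
\label{gt}
\end{equation}

The last denominator is controlled by a planar quantity. Let $S'$ consist
of the bricks of $S$ that neighbor $X$. Replacing $S$ by $S'$ leaves
$W_X^*$ unchanged and, by (C), does not increase $\langle W_X\rangle^0$.
Let $P=S'\setminus U_X$, and let $H$ be the part of $S'$ within $1/10$ of
$X$. In the centered ensembles,
\begin{equation}
\langle t_X\rangle_{S'}^0 =
{\Pr_{S'}(0_P) \over \Pr_{S'\cup X}(0_P)} \geq
{\Pr_{S'}(0_P) \over \Pr_{S'}(0_P|0_H)} = e^{-D} .
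\label{bayes}
\end{equation}
The first equality is Bayes' formula. For the inequality, impose $h=0$ on
$H\cup X$ in the joined system. This raises the probability of $0_P$ by
(C), and turns $W_X$ into a constant.

Let us check that the limit (\ref{pin}) of $D$ vanishes as $s\to\infty$.
Below, $c$ denotes positive constants independent of $s$. Let
$u\in{\cal V}_P$, and let $\chi$ be a fixed Lipschitz function vanishing
on $P$. Then $u$ is orthogonal to $\chi^2u$, whence
\[
\|\chi u\|^2 = \int {u^2(\nabla\chi)^2 \over K}
-{1\over 2}\sum_Q \overline{(\chi-\chi')^2\,uu'} \; .
\]
The bar is the average over two points of $Q$, the prime marking the
second point. The right-hand side is at most $c\int u^2$, taken over the
cells that meet the support of $\chi$. Choose two such functions, with
$\chi_1=1$ on $H$ and $\chi_2=1$ near the support of $\chi_1$. Let
$\iota$ be the embedding of the space (\ref{norm}) into $L^2$. Since $u$
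and $\chi_1u$ have the same projection on ${\cal V}_H$, for large $s$
\[
\|Cu\|\leq\|\chi_1u\|\leq c\|\iota\chi_2u\|_{L^2} , \quad
\|\chi_2u\|\leq c\|\iota u\|_{L^2} .
\]
Thus $C=B_1\iota B_2\iota$ on ${\cal V}_P$, with $B_1$ and $B_2$ bounded
uniformly in $s$. Consequently
${\rm Tr}\,C^*C\leq c\sum_k\sigma_k^4$, where $\sigma_k$ are the singular
values of $\iota$. The Poincar\'e inequality in the cells gives
$\int[(\nabla u)^2+s^2u^2]\leq c\|u\|^2$. Comparison with the Neumann
spectra of the separate bricks then gives $\sigma_k^2\leq c/(s^2+k)$.
Therefore ${\rm Tr}\,C^*C\leq c/s^2$, as required. Increasing $s$ and
then $L$ if necessary, we have $\langle t_X\rangle_S^0\geq 1-\epsilon$.
Eq.~(\ref{gt}) now gives, for every $S$,
\begin{equation}
(1-\epsilon)\,g(X|S) \leq \langle t_X\rangle_S^w \leq g(X|S) \; .
\label{sandwich}
\end{equation}

Suppose that two such sets, $X$ and $Y$, are joined to $S$, and that no
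brick of $X$ coincides with or neighbors a brick of $Y$. Then $U_X$ and
$U_Y$ are separated, and their heights are independent once all the other
heights are given. Joining both sets therefore multiplies the
statistical sum by $W_X^*W_Y^*\langle t_Xt_Y\rangle_S^w$. The constant
$W_X^*$ is the same for $S$ and for $S\cup Y$, so that
\[
1-\langle t_X\rangle_{S\cup Y}^w =
{\langle (1-t_X)t_Y\rangle_S^w \over \langle t_Y\rangle_S^w} \leq
{1-\langle t_X\rangle_S^w \over \langle t_Y\rangle_S^w} \; .
\]
Together with Eq.~(\ref{sandwich}), this yields
\begin{equation}
1-g(X|S\cup Y) \leq
{1-(1-\epsilon)\,g(X|S) \over (1-\epsilon)\,g(Y|S)} \; .
\label{step}
\end{equation}

We claim that for any set $S$ and any single brick $X$ outside it
\begin{equation}
g(X|S)\geq 1-4\epsilon \; .
\label{claim}
\end{equation}
This is trivial for empty $S$, and we use induction on the number of
bricks in $S$. Let $Y$ consist of the bricks of $S$ exactly two steps
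from $X$, and put $S_0=S\setminus Y$. In $S_0\cup X$, the brick $X$ and
its neighbors are disconnected from everything else. Hence
$g(X|S_0)\geq 1-\epsilon$ by Eq.~(\ref{local}). The set $Y$ has at most
twelve bricks $Y_i$, and $R(Y)\leq\prod_iR(Y_i)$ by Eq.~(\ref{Rtorus}).
Adding these bricks one at a time and using the induction hypothesis,
we find
\[
g(Y|S_0)\geq \prod_i g(Y_i|S_0\cup Y_1\cup\dots\cup Y_{i-1})
\geq (1-4\epsilon)^{12} .
\]
Eq.~(\ref{step}), applied to $S_0$, gives
\[
1-g(X|S)\leq {2\epsilon \over (1-\epsilon)(1-4\epsilon)^{12}}
\leq 4\epsilon \; ,
\]
which proves the claim. Building the torus brick by brick, we conclude
from Eqs.~(\ref{Rtorus}), (\ref{local}), and (\ref{claim}) that
\begin{equation}
Z_{\bf M}/Z_{\bf 0} \geq (1-5\epsilon)^{100q}\,
e^{-{\cal E}({\rm torus})} \; .
\label{lower}
\end{equation}
Here ${\cal E}({\rm torus})={\bf J}^2/2KV$, and $\epsilon$ is arbitrarily
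small. This completes the proof of Eq.~(\ref{main-1}).

To obtain Eq.~(\ref{main-2}), split ${\bf A}$ into a gradient, a constant
with circulations $\varphi_\mu$, and a transverse part
${\bf A}_\perp=(\partial_yv,-\partial_xv)$. The gradient drops out, and
$(A,j)=\sum_\mu\varphi_\mu M_\mu+\xi$ with $\xi=(A_\perp,j)$. Put
$\Gamma=K\int(\nabla v)^2$. In Eq.~(\ref{slow}) take for ${\bf a}$ the
optimal constant vector plus $t{\bf A}_\perp$. These two fields are
orthogonal, and by Eq.~(\ref{main-1}) the contribution of the constant
cancels. Thus
\begin{equation}
\limsup \, \ln\langle e^{t\xi}\rangle_{\bf M}\leq \Gamma t^2/2
\label{mgf}
\end{equation}
for all real $t$. By Jensen's inequality this also implies
$\langle\xi\rangle_{\bf M}\to 0$.

According to (A), the second derivative of
$\ln\langle e^{t\xi}\rangle_{\bf M}$ is at least
$\langle\xi^2\rangle_{\bf 0}$. We evaluate the latter by comparison with
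a pinned planar sample (cf.\ Ref.~\onlinecite{OB}). Suppose first that
$v$ is supported in a small square. Constraining all heights outside the
square to be equal can only lower the variance, and the lowered variance
tends to $\Gamma$ by (E). The quadratic form
$\Gamma-\langle\xi^2\rangle_{\bf 0}$ is asymptotically non-negative.
Since it tends to zero on such $v$, it does so on their finite sums, and
hence, by a partition of unity, on all smooth $v$. Therefore
Eq.~(\ref{mgf}) holds as a limit with equality, and $\xi$ has the same
Gaussian limit in every sector. Eq.~(\ref{upper}) allows us to sum over
the sectors:
\begin{equation}
{Z[A] \over Z[0]} \to e^{-\Gamma/2} \,
{\sum_{\bf M} G_{\bf M}\, e^{i\sum_\mu\varphi_\mu M_\mu} \over
\sum_{\bf M} G_{\bf M}} \; ,
\label{sum}
\end{equation}
where $G_{\bf M}=\exp\{-(\gamma M_x^2+M_y^2/\gamma)/2K\}$. Poisson
summation, as in Ref.~\onlinecite{PS}, turns this into
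Eq.~(\ref{main-2}).

Let us now go through the different dimensions. For $d\geq 3$ we have no
analog of (F), and for a ring we prove only the bounds (\ref{ineq}) and
(\ref{upper}). We can show, however, that the constant $K$ in these
bounds is the coefficient of the action. Take a rectangular box $\Omega$
with fixed boundary phase, magnified $L$ times. Let
$A_e=L^{-d/2}A_\mu({\bf r}_e/L)$ with smooth ${\bf A}$. Then at every
temperature
\begin{equation}
{Z[A] \over Z[0]} \to \exp\left\{ -{\rho_S \over 2T}
\min_{\Phi|_{\partial\Omega}=0}
\int_\Omega (\nabla\Phi-{\bf A})^2 \right\} .
\label{box}
\end{equation}
For $d=2$ this follows from Theorem 2.4 of Ref.~\onlinecite{OC}. We use
the folding argument of that work. Its one planar ingredient, the
positive association of heights, is replaced here by reflection
positivity of the phases.

Call a field ${\bf a}$ {\it saturated} if
$\langle(a,j)^2\rangle\to K\int{\bf a}^2$ in every box. The deficit is an
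asymptotically non-negative form, so linear combinations of saturated
fields are saturated. So are their $L^2$ limits, because
$\langle(a,j)^2\rangle\leq b\sum_e a_e^2$. Saturation in a box implies
saturation in any box inside it: on dropping conservation at the inner
boundary, the variance grows and splits into two parts, each obeying its
own upper bound. Constant fields are saturated, as one sees by filling a
much larger cube with copies of the box and using (B).

Let a saturated field be symmetric under reflection in a coordinate plane
or in a diagonal plane $x=y+t$. Enclose the given box in a symmetric one.
Up to an error vanishing in $L^2$, the mirror is a plane of lattice
sites, and $a=a_++a_-$, where $a_\pm$ are mirror images lying on its two
sides. Differentiation of Eq.~(\ref{Z}) gives
\begin{equation}
\langle (a_+,j)(a_-,j)\rangle = -\langle\eta_+\eta_-\rangle \leq 0 \; ,
\label{RP}
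\end{equation}
with $\eta_\pm=b\sum_e a_{\pm,e}\sin\nabla_e\theta$. The sign holds
because, at given phases on the mirror, $\eta_+$ and $\eta_-$ are
independent and identically distributed. The variances of the two halves
thus add up to at least the total variance. Each half must then attain
its upper bound, so $a_+$ is saturated.

Folding constant fields in this way and taking linear combinations, we
find that $\hat{\bf x}f(y)$ and $\hat{\bf y}f(x)$ are saturated for any
smooth $f$. Folding $\hat{\bf x}f(y+t)+\hat{\bf y}f(x)$ in the plane
$x=y+t$ gives a saturated field
$\hat{\bf x}\partial_yv-\hat{\bf y}\partial_xv$ with
$\partial_x\partial_yv=f(x)\delta(x-y-t)$. Integrating over $t$, with $f$
depending on $t$, produces any smooth $\partial_x\partial_yv$. This
determines $v(x,y)$ up to functions of one variable, which are already
covered. Folding in the planes perpendicular to the remaining axes lets
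$v$ depend on all coordinates. The same holds for every pair of axes.

A field in $\Omega$ that is orthogonal to all these fields is curl-free
when extended by zero. It is therefore the gradient of a function
vanishing on $\partial\Omega$, and such gradients do not couple to $j$.
For a saturated field, (A) bounds $\ln\langle e^{t(a,j)}\rangle$ from
below by $t^2\langle(a,j)^2\rangle/2$, which matches the upper bound
(\ref{slow}). Thus $(A,j)$ is asymptotically Gaussian, with variance
$K\min_\Phi\int(\nabla\Phi-{\bf A})^2$. This is Eq.~(\ref{box}). The
statements (D)--(F) were not used in its proof.

The one-dimensional regime is reached in long strips, and it is here that
the uniformity of Eq.~(\ref{main-1}) matters. Let $d=2$, $T\leq T_c$,
$\gamma=1$, and ${\cal Z}_M=\sum_{M_y}Z_{(M,M_y)}$. In
Eq.~(\ref{upper}), summation of the first line over $M_y$ gives a factor
$O(\sqrt q)$. The total contribution of the second line, even with the
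weight $M_x^2$, is exponentially small in $qL^2$. A lower bound on
${\cal Z}_M$ is given by the term $M_y=0$. Inserting these bounds into
Eq.~(\ref{def-1}), we obtain
\begin{equation}
\ln {\rho_S^{(F)} \over \rho_S} =
-{TL_x \over 2\rho_SL_y}\,[1+o(1)]
\label{1d}
\end{equation}
when $L_y$ and $q=L_x/L_y$ tend to infinity {\it at any relative rate}.
One may also let $q\to\infty$ first. Since ${\cal Z}_M$ is the trace of
the $L_x$-th power of the transfer matrix in the sector of charge $M$,
the largest eigenvalues $\lambda_M$ of these sectors obey
\begin{equation}
\lim_{L_y\to\infty} L_y\ln{\lambda_0 \over \lambda_M} =
{TM^2 \over 2\rho_S} \; .
\label{gap}
\end{equation}
At $T_c$ the right-hand side is $\pi M^2/4$, the value predicted by
conformal invariance.\cite{Cardy}

For a two-dimensional sample of fixed shape, Eqs.~(\ref{main-1}) and
(\ref{upper}) imply convergence of all moments of ${\bf M}$. The
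thermodynamic limit of $\rho_S^{(F)}$ therefore exists for every
$T\leq T_c$ and every $\gamma$. After Poisson summation it reads
\begin{equation}
{\rho_S^{(F)} \over \rho_S} = 1-{4\pi^2K \over \gamma}\,
{\sum_I I^2e^{-2\pi^2KI^2/\gamma} \over
\sum_I e^{-2\pi^2KI^2/\gamma}} \; .
\label{2d}
\end{equation}
This is the relation of Ref.~\onlinecite{PS}, now derived with the
vortices of the lattice model fully included. For $T>T_c$ the limit of
$\rho_S^{(F)}$ is zero, by Eq.~(\ref{ineq}) and (D). On a square torus
the jump of the twist response at the transition is thus
\begin{equation}
{\rho_S^{(F)}(T_c) \over T_c} = {2 \over \pi}
-16\,{\sum_I I^2e^{-4\pi I^2} \over \sum_I e^{-4\pi I^2}}
= 0.636508\dots
\label{jump}
\end{equation}
This establishes the Nelson-Kosterlitz criterion,\cite{NK} with its
winding correction, for the quantity that is used to locate $T_c$ in
simulations.\cite{Has}

Several questions remain open. The argument gives no rate of convergence,
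so it does not reach the logarithmic corrections at $T_c$.\cite{Has,PV}
It relies on inequalities specific to classical rotators and does not
cover quantum fluids. Finally, for rings in $d\geq 3$ a lower bound
matching Eq.~(\ref{upper}) has still to be proved.

\end{document}
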